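\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Tmix}{T'_{mix}}

\title{The Mixing Rate of the Giant Component:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fountoulakis and Reed: if the average
degree $d$ of a random graph lies between $1+\eps$ and
$\sqrt{\ln n\ln\ln n}$, then the time-averaged random walk on its giant
component asymptotically almost surely mixes in $O((\ln n/d)^2)$ steps.
One first moment calculation gives the expansion of connected sets for all
the relevant sizes and degrees. An electrical current between two vertices
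turns this expansion into a mixing bound. The only results we quote are
Cayley's formula and Chernoff's inequality.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a set $V$ of at least two vertices. The
simple random walk on $G$ moves at each step to a uniformly random neighbour
of its current position. We write $P$ for its transition matrix and
$\pi(v)=\deg(v)/(2|E(G)|)$ for its stationary distribution. If the walk
starts from the distribution $x_0$ and is stopped at a time chosen uniformly
from $\{0,\dots,t-1\}$, then its final position has distribution
$\frac1t\sum_{s<t}x_0P^s$. The corresponding mixing time is
\[
\Tmix(G)=\sup_{x_0}\,\min\Big\{t:\
d_{TV}\Big(\frac1t\sum_{s=0}^{t-1}x_0P^s,\ \pi\Big)<\frac1e\Big\},
\]
where $d_{TV}(\sigma,\tau)=\frac12\|\sigma-\tau\|_1$ is the total variation
distance.

Our graph will be the largest component $H_{n,p}$ of the binomial random
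graph $G_{n,p}$. Throughout, $d=pn$, and \emph{a.a.s.}\ means with
probability tending to 1 as $n\to\infty$. We prove the main theorem of
Fountoulakis and Reed \cite[Theorem 1.4]{FRarxiv}:

\begin{theorem}\label{main}
Let $\eps>0$ and let $p=p(n)$ satisfy $1+\eps<d<\sqrt{\ln n\ln\ln n}$. Then
a.a.s.
\[
\Tmix(H_{n,p})=O\left(\Big(\frac{\ln n}{d}\Big)^2\right),
\]
where the implicit constant depends only on $\eps$.
\end{theorem}

They also show that long paths of vertices of degree two force a lower bound
of the same order. We do not revisit that argument.

The difficulty in Theorem~\ref{main} is to show that large connected sets
expand when $d$ is bounded. In \cite{FRarxiv} this is done for the 2-core,
using the configuration model and known estimates on the size of the core,
and is then extended to the trees attached to the core. Benjamini, Kozma and
Wormald \cite{BKW} treated constant $d$ independently, by stripping the core
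down to an expander. For constant $d$ one can also start from the structure
theorem of Ding, Lubetzky and Peres \cite{DLP}. Diskin and Krivelevich
\cite{DK} avoid the core. They combine a count of trees with sprinkling to
handle percolation on pseudo-random graphs, when the average degree is a
constant slightly above one. Recent analogues for the hypercube \cite{ADLZ}
and for graphs with given degrees \cite{ARY} pass from expansion to mixing,
as \cite{FRarxiv} does, through the conductance theorem of \cite{Cond}.

Our proof uses no core, no sprinkling and no external theorem on mixing. It
does not even need to know the order of $H_{n,p}$. A first moment
calculation shows that a large connected set with few neighbours must have
size $k$ close to $n(1-(1-p)^k)$. The whole of $H_{n,p}$ is such a set, and
it follows in a few lines that no set of at most half its size can be
another.

To pass from expansion to mixing we use the following tool. A set $S$ of
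vertices is \emph{connected} if it induces a connected graph. Let $\deg(S)$
be the sum of the degrees in $S$, let $e(S)$ be the number of edges inside
$S$, and let $e(S,T)$ be the number of edges between disjoint sets $S$ and
$T$. Let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$.
The \emph{cost} of a non-empty interval of integers
$I\subseteq\{1,\dots,\lfloor |V|/2\rfloor\}$ is
\[
w(I)=\max\left\{\frac{\deg(S)}{e(S,V\setminus U)}\ :\
S\subseteq U\subseteq V,\ \ S\text{ connected},\ \ |S|,|U|\in I\right\}
\in[1,\infty].
\]

\begin{theorem}\label{tool}
Let $G$ be a connected graph on $V$, with $|V|\ge2$. For every partition
$\mathcal I$ of $\{1,\dots,\lfloor |V|/2\rfloor\}$ into intervals,
\[
\Tmix(G)\le 7\sum_{I\in\mathcal I}w(I).
\]
\end{theorem}

This is a variant of the blocking conductance bound of Kannan, Lov\'asz and
Montenegro \cite{KLM}, with $U\setminus S$ as the blocking set. The
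restriction to connected sets is the idea of \cite{Cond}; see \cite{AR} for
a related bound. We give a direct proof.

\begin{remark}
The conductance bound of \cite{Cond} has $\Theta(\ln n)$ terms, each at
least a constant. So the argument of \cite{FRarxiv} gives
$O((\ln n/d)^2+\ln n)$. This is the stated bound when $d=O(\sqrt{\ln n})$,
which is the range in the journal version \cite{FRjournal}. In
Theorem~\ref{tool} one interval can span a factor of order $d$, and this
gives the whole range of Theorem~\ref{main}.
\end{remark}

In Section~\ref{evolution} we state two lemmas on connected sets and deduce
Theorem~\ref{main}. The lemmas are proved in Sections~\ref{facts}
and~\ref{expansion}, and Theorem~\ref{tool} in Section~\ref{currents}. We
shall use Chernoff's inequality in the following forms
\cite[Corollaries 2.3 and 2.4]{JLR}: if $X$ is binomial with mean $\mu$,
then
\begin{align}
\p[\,|X-\mu|\ge\gamma\mu\,]&\le 2e^{-\gamma^2\mu/3}
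&&\text{for }0<\gamma\le1,\label{chernoff}\\
\p[X\ge t]&\le e^{-t}&&\text{for }t\ge7\mu.\label{upper}
\end{align}
We assume that $n$ is large and, without loss of generality, that
$\eps\le1$.

\section{The Evolution of the Cost}\label{evolution}

To bound the cost of an interval we need an upper bound on degree sums and a
lower bound on neighbourhoods. The first is routine, and similar estimates
appear in \cite{FRarxiv}.

\begin{lemma}\label{sparse}
If $d\ge1$, then a.a.s.\ every connected set $S$ of $G_{n,p}$ satisfies
\begin{enumerate}
\item[(i)] $e(S)\le2|S|$ if $d|S|\le(\ln n)^2$, and
\item[(ii)] $\deg(S)\le16d|S|$ if $d|S|\ge\ln n$.
\end{enumerate}
\end{lemma}

The second is the main step.

\begin{lemma}\label{expand}
There are $\alpha\in(0,1)$ and $A\ge1$, depending only on $\eps$, such that
if $d>1+\eps$, then a.a.s.\ every connected set $S$ of $H_{n,p}$ with
$A\ln n/d\le|S|\le|V(H_{n,p})|/2$ satisfies
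\[
|N(S)|\ge2\alpha\min\{d|S|,n\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V=V(H_{n,p})$. We may assume that $|V|\ge2$ and that the conclusions of
both lemmas hold. We partition $\{1,\dots,\lfloor|V|/2\rfloor\}$ from left
to right. If the first uncovered integer $a$ is less than $A\ln n/d$, the
next interval is $\{a\}$ and we call it \emph{small}. Otherwise it consists
of all the uncovered integers up to $a+\alpha\min\{da,n\}$.

For a small interval $\{a\}$ we have $U=S$ in the definition of the cost.
Now $\deg(S)=2e(S)+e(S,V\setminus S)$, and $e(S,V\setminus S)\ge1$ because
$H_{n,p}$ is connected. So Lemma~\ref{sparse}(i) gives $w(\{a\})\le4a+1$,
and the small intervals cost at most $5(A\ln n/d)^2$ in total.

Let $I$ be any other interval, let $a$ be its left endpoint, and let
$S\subseteq U$ be as in the definition of $w(I)$. Put $k=|S|\ge a$. Then
$|U\setminus S|\le\alpha\min\{dk,n\}$, so Lemma~\ref{expand} gives
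\[
e(S,V\setminus U)\ge|N(S)|-|U\setminus S|\ge\alpha\min\{dk,n\}.
\]
By Lemma~\ref{sparse}(ii),
\begin{equation}\label{ratio}
\frac{\deg(S)}{e(S,V\setminus U)}\le
\frac{16}{\alpha}\max\Big\{1,\frac{dk}{n}\Big\}.
\end{equation}

Those of these intervals which lie in $[1,n/d]$ therefore cost at most
$16/\alpha$ each. Their left endpoints grow by a factor of at least
$1+\alpha d\ge(1+d)^\alpha$, so there are at most
$1+\ln n/(\alpha\ln(1+d))$ of them.

The remaining intervals cost at most $16d/\alpha$ each. All but at most one
of them start above $n/d$, where left endpoints are more than $\alpha n$
apart. So there are at most $2+1/\alpha$ of them.

Theorem~\ref{tool} now yields
\begin{equation}\label{three}
\Tmix(H_{n,p})=O\left(\Big(\frac{\ln n}{d}\Big)^2
+\frac{\ln n}{\ln(1+d)}+d\right).
\end{equation}
Finally we use $d<\sqrt{\ln n\ln\ln n}$. This gives $d^3\le(\ln n)^2$ and,
since $z^2/\ln(1+z)$ increases with $z$, also $d^2/\ln(1+d)\le2\ln n$. Hence
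each of the last two terms in (\ref{three}) is at most twice the first.
\end{proof}

\section{Two Easy Facts about $G_{n,p}$}\label{facts}

\begin{proof}[Proof of Lemma~\ref{sparse}]
By Cayley's formula there are $k^{k-2}$ trees on $k$ labelled vertices. So
the expected number of $k$-vertex trees contained in $G_{n,p}$ is
\[
\binom nk k^{k-2}p^{k-1}\le n(ed)^k .
\]
Every connected set is spanned by such a tree. Fix a tree, with vertex set
$S$, and condition on its presence.

If $S$ violates (i), then $k\ge2$, $d^2k\le(\ln n)^4$, and $S$ contains at
least $k$ further edges. The last event has probability at most
$\binom{k^2}{k}p^k\le(ekp)^k$. Thus (i) fails with probability at most
$\sum_{k\ge2}n\big(e^2(\ln n)^4/n\big)^k=o(1)$.

If $S$ violates (ii), then more than $8dk$ edges meet $S$, and at least
$7dk$ of them are not in the tree. The number of such edges is binomial with
mean at most $dk$, so by (\ref{upper}) this has probability at most
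$e^{-7dk}$. Since $ed\le e^d$ and $dk\ge\ln n$, each $k$ contributes at most
$ne^{-6dk}\le n^{-5}$ to the probability that (ii) fails.
\end{proof}

Counting spanning trees is too wasteful for Lemma~\ref{expand}, since a
connected set of linear size can have exponentially many of them. We use the
following instead. Estimates of this kind are well known (see for example
\cite{BCS}), and the proof is the standard exploration of a component.

\begin{lemma}\label{connected}
The probability that $G_{k,p}$ is connected is at most
$(1-(1-p)^k)^{k-1}$.
\end{lemma}

\begin{proof}
Give each of the vertices $2,\dots,k$ its own $k$ coins. All coins are
independent and show heads with probability $p$. We generate the graph by a
search in which initially only vertex 1 is reached. At step $i$ we process
the least reached vertex $u$ which is not yet processed, stopping if there
is none. For each unreached $v$, we make $uv$ an edge, and declare $v$
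reached, exactly when the $i$th coin of $v$ shows heads.

No pair is examined twice and no coin is used twice. So deciding the
unexamined pairs with fresh coins produces $G_{k,p}$. If this graph is
connected, then every vertex is reached, and so each of $2,\dots,k$ has a
coin showing heads.
\end{proof}

\section{Expansion without the Core}\label{expansion}

In this section we prove Lemma~\ref{expand}. Let $d\ge1$ and $q=1-p$, and
for $1\le k\le n$ set
\begin{equation}\label{mu}
\mu_k=n(1-q^k)=d\,(1+q+\dots+q^{k-1}).
\end{equation}
Since $1-q^k\ge1-e^{-pk}\ge\frac12\min\{pk,1\}$, we have
\begin{equation}\label{mulower}
\mu_k\ge\tfrac12\min\{dk,n\}\ge k/2 .
\end{equation}

We first show that a large connected set with few neighbours has size
$k\approx\mu_k$. The principle is that having a small boundary is not much
more likely than having none. It is familiar from percolation, for example
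from Pete's appendix to \cite{CP}. The factor $\binom{k+j}{j}$ which
expresses it below also appears in a count of connected sets by Krivelevich,
Reichman and Samotij \cite{KRS}.

\begin{lemma}\label{size}
For every $\gamma\in(0,1)$ there are $\delta\in(0,1)$ and $A\ge1$ such that
a.a.s.\ the following holds. If $S$ is a connected set of $G_{n,p}$ with
$|S|=k\ge A\ln n/d$ and $|N(S)|\le\delta\mu_k$, then
$|k-\mu_k|\le2\gamma\mu_k$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\gamma]$ with $\delta\ln(1/\delta)+3\delta\le\gamma^2/6$,
and let $A=48/\gamma^2$. Fix $k\ge A\ln n/d$, and write $r=1-q^k$ and
$\mu=\mu_k=nr$.

By Lemma~\ref{connected}, a given set $S$ of size $k$ is connected with
probability at most $r^{k-1}$. The other vertices lie in $N(S)$ with
probability $r$ each, independently of one another and of the edges inside
$S$. So the expected number of connected sets with $|S|=k$ and $|N(S)|=j$ is
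at most
\begin{equation}\label{key}
\binom nk r^{k-1}\binom{n-k}{j}r^j(1-r)^{n-k-j}
=\frac1r\binom{k+j}{j}\,\p[\Bin(n,r)=k+j].
\end{equation}

Suppose that $j\le\delta\mu$ and $|k-\mu|>2\gamma\mu$. We bound the three
factors on the right. First, $1/r\le1/p\le n$. Next, $k+j\le3\mu$ by
(\ref{mulower}), so the binomial theorem gives
\[
\binom{k+j}{j}\le\delta^{-j}(1+\delta)^{k+j}
\le e^{(\delta\ln(1/\delta)+3\delta)\mu}\le e^{\gamma^2\mu/6}.
\]
Last, $|k+j-\mu|\ge\gamma\mu$, so by (\ref{chernoff}) the probability is at
most $2e^{-\gamma^2\mu/3}$.

By (\ref{mulower}) we have $\mu\ge\frac A2\ln n$. Hence (\ref{key}) is at
most $2ne^{-\gamma^2\mu/6}\le2n^{-3}$. There are at most $n^2$ pairs
$(k,j)$, and the lemma follows.
\end{proof}

It remains to check that $k\approx\mu_k$ cannot hold for two values of $k$
which differ by a factor of two or more.

\begin{proof}[Proof of Lemma~\ref{expand}]
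Take $\delta$ and $A$ from Lemma~\ref{size} with $\gamma=\eps/20$, and
assume that its conclusion holds. Let $h=|V(H_{n,p})|$. Suppose that some
connected set $S$ has size $k$ with $A\ln n/d\le k\le h/2$, and that
$|N(S)|\le\delta\mu_k$. Lemma~\ref{size} applies to $S$. It also applies to
$V(H_{n,p})$, which has no neighbours at all. By (\ref{mu}), $i/\mu_i$ is
non-decreasing in $i$. Therefore
\[
1-2\gamma\le\frac{k}{\mu_k}\le\frac{2k}{\mu_{2k}}\le\frac{h}{\mu_h}
\le1+2\gamma .
\]
Dividing the second term by the third, we obtain
\[
\frac{1+q^k}{2}=\frac{\mu_{2k}}{2\mu_k}\ge\frac{1-2\gamma}{1+2\gamma}
\ge1-4\gamma ,
\]
that is, $q^k\ge1-8\gamma$. By (\ref{mu}) again, $\mu_k\ge(1-8\gamma)dk$.
Hence
\[
k\ge(1-2\gamma)\mu_k\ge(1-10\gamma)dk>\Big(1-\frac\eps2\Big)(1+\eps)k\ge k,
\]
a contradiction. So every connected set in this range of sizes has
$|N(S)|>\delta\mu_k$. By (\ref{mulower}) we may take $\alpha=\delta/4$.
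\end{proof}

\section{Currents and Level Sets}\label{currents}

The proofs in \cite{KLM,Cond} sort the vertices by the exit frequencies of a
stopping rule, following Lov\'asz and Kannan \cite{LK}, and rest on the
theory of Lov\'asz and Winkler \cite{LW}. We sort them by voltage instead,
as Benjamini and Kozma \cite{BK} did to bound resistances. The gain is that
the level sets are connected at both ends of the order. The telescoping sum
which ends the proof is the one behind the uniform averaging rule of
\cite{LW}.

\begin{proof}[Proof of Theorem~\ref{tool}]
Let $m=\lfloor|V|/2\rfloor$ and $W=\sum_{I\in\mathcal I}w(I)\ge1$. We may
assume that $W$ is finite. Fix distinct vertices $x$ and $y$, and let
$g:V\to\mathbb R$ be the voltage of a unit current from $x$ to $y$:
\begin{equation}\label{voltage}
\sum_{v:\,uv\in E(G)}\big(g(u)-g(v)\big)=\one_x(u)-\one_y(u)
\qquad\text{for all }u\in V.
\end{equation}
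Such a $g$ exists because the Laplacian of a connected graph is symmetric
and its kernel consists of the constants. Subtracting a median, we may
assume that $g$ is positive on at most $m$ vertices and negative on at most
$m$ vertices. Summing (\ref{voltage}) over a set $U$ gives
\begin{equation}\label{cut}
\sum_{uv\in E(G):\ u\in U,\ v\notin U}\big(g(u)-g(v)\big)
=\one_U(x)-\one_U(y).
\end{equation}

We claim that
\begin{equation}\label{claim}
\sum_{v:\,g(v)>0}\deg(v)g(v)\le W .
\end{equation}
List the vertices as $v_1,v_2,\dots$ in non-increasing order of $g$. For
$1\le k\le m$, let $S_k=\{v_1,\dots,v_k\}$ and
$\Delta_k=g(v_k)-g(v_{k+1})\ge0$.

If $\Delta_k>0$, then $S_k$ is connected. Indeed, let $U$ be a component of
the graph induced by $S_k$. At least one edge leaves $U$, and every such
edge ends outside $S_k$, where $g$ is strictly smaller. So the left side of
(\ref{cut}) is positive and $x\in U$. Thus there is only one component.

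Now let $I\in\mathcal I$ and $l=\max I$. Along an edge $v_iv_j$ with
$i\le l<j$, the voltage drops by at least $\sum_{k\in I,\,k\ge i}\Delta_k$.
Summing over these edges and using (\ref{cut}) with $U=S_l$, we get
\[
1\ \ge\ \sum_{k\in I}\Delta_k\,e(S_k,V\setminus S_l)
\ \ge\ \frac1{w(I)}\sum_{k\in I}\Delta_k\deg(S_k).
\]
Since $g(v_{m+1})\le0$, it follows that
\[
\sum_{v:\,g(v)>0}\deg(v)g(v)
\le\sum_{i=1}^m\deg(v_i)\big(g(v_i)-g(v_{m+1})\big)
=\sum_{k=1}^m\Delta_k\deg(S_k)\le W,
\]
which is (\ref{claim}).

Exchanging $x$ and $y$ shows that (\ref{claim}) also holds for $-g$. So the
row vector $\nu(v)=\deg(v)g(v)$ has $\|\nu\|_1\le2W$. Equation
(\ref{voltage}) says precisely that $\nu-\nu P=\one_x-\one_y$. Put
$t=\lceil6W\rceil\le7W$, and for each vertex $z$ let
$\sigma_z=\frac1t\sum_{s=0}^{t-1}\one_zP^s$. The sum for
$\sigma_x-\sigma_y$ telescopes, and $P$ does not increase the $\ell_1$ norm
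of a row vector, so
\[
d_{TV}(\sigma_x,\sigma_y)=\frac{\|\nu-\nu P^t\|_1}{2t}
\le\frac{\|\nu\|_1}{t}\le\frac13 .
\]
This holds for all $x$ and $y$. For any initial distribution $x_0$, both
$\frac1t\sum_{s<t}x_0P^s=\sum_zx_0(z)\sigma_z$ and
$\pi=\sum_z\pi(z)\sigma_z$ are convex combinations of the $\sigma_z$. Their
distance is therefore at most $1/3<1/e$, and so $\Tmix(G)\le t$.
\end{proof}

\section{Concluding Remarks}

The upper bound on $d$ was used only to simplify (\ref{three}), and one more
union bound removes the term $d$ from that estimate. There are at most $3^n$
pairs of sets $S\subseteq U$ with $|U|\le n/2$ and $d|S|\ge48n$. For each,
the number of edges from $S$ to the complement of $U$ is binomial with mean
at least $d|S|/2$. By (\ref{chernoff}) it is less than $d|S|/4$ with
probability at most $2e^{-2n}$. So a.a.s.\ the left side of (\ref{ratio}) is
at most $64$ whenever $dk\ge48n$, and every interval which is not small has
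bounded cost. Hence, for every $p$ with $d>1+\eps$, a.a.s.
\[
\Tmix(H_{n,p})=O\left(\Big(\frac{\ln n}{d}\Big)^2
+\frac{\ln n}{\ln(1+d)}\right).
\]
The two terms correspond to the two obstructions identified in
\cite{FRarxiv}, namely long induced paths and the diameter. For
$d\ge\sqrt{\ln n\ln\ln n}$ this gives only the order of magnitude, and not
the finer estimates which are announced there and deferred to a companion
paper.

\end{document}
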